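\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\K{\mathbb{K}}
\def\k{\mathbf{k}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\T{\mathcal{T}}
\def\B{\mathcal{B}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\sing}{sing}
\newcommand{\Aff}{\mathrm{Aff}}

\begin{document}

\title{Degenerate singular points of tropical hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refine the Dickenstein--Tabera characterization of tropical singular points
so that it detects whether the singularity must be a node. In any dimension,
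we show that an isolated tropical singular point lifts to a degenerate
singularity if and only if an explicit integer, read off from the Euler
derivatives, is positive. The criterion extends to bounded components of the
singular locus. We settle the case of plane curves without restrictions, and
we prove that in general the boundedness hypothesis cannot be removed.
\end{abstract}
\maketitle

\section{Introduction}

Let $f=\bigoplus_{i\in A}p_i\odot w^i$ be a tropical polynomial with support
$A\subset\Z^d$. A point $q$ of the tropical hypersurface $\T(f)$ is
\emph{singular} if some Laurent polynomial $F$ with $\Trop(F)=f$ has a singular
point $b$ of valuation $q$. Dickenstein and Tabera \cite[Theorem~2.9]{DT}
proved that
\begin{equation}\label{eq:DT}
\sing\T(f)=\bigcap_L\T\Big(\frac{\partial f}{\partial L}\Big),
\end{equation}
where $L$ runs over the integral affine functions and the \emph{Euler
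derivative} $\partial f/\partial L$ consists of the terms of $f$ with
$L(i)\ne0$. This says where singularities can occur, but not what they are. We
call $q$ \emph{degenerate} if $F$ and $b$ can be chosen so that the Hessian
determinant of $F$ vanishes at $b$. Otherwise, every singularity over $q$ of
every lift of $f$ is an ordinary node. Our aim is to refine \eqref{eq:DT} so as
to separate these two cases.

Formula \eqref{eq:DT} is a pointwise form of the description of the tropical
discriminant in \cite{DFS}. It has been extended to points of higher
multiplicity \cite{DDP}, to positive characteristic \cite{Tp} and to real
coefficients \cite{Tr}. In all these cases the conditions at $b$ are linear in
$F$, whereas the vanishing of the Hessian is a condition of degree $d$. The
corresponding form was studied by Forsg{\aa}rd \cite{Fo} under the name of
cuspidal form. Tropical plane curves with one cusp through points in general
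position appear in \cite{Sh,GS}. The closest result in arbitrary dimension is
due to Esterov \cite{Es}, who obtains the tropical fans of the cuspidal and
binodal strata of the discriminant from linear relations among characteristic
classes. Those fans lie in the space of coefficients and do not record the
point $q$.

Our criterion is the following. Say that $i,j\in A$ are \emph{tied} at a
singular point $q$ if some Euler derivative attains its minimum at $q$ exactly
at $i$ and $j$. This partitions $A$ into classes. For a class $T$, let $A_T$
be the set of exponents of the terms whose value at $q$ is at most that of the
terms in $T$. For $S\subseteq A$, let $\rho(S)$ be the sum of the dimensions
of the matroid components of $S$. Set
\[
\mu(q)=d-\sum_T\big(\rho(A_T)-\rho(A_T\setminus T)\big).
\]
If $A$ is defective, all singular points are degenerate. For every other $A$,
we prove in Theorem~\ref{thm:main} that \emph{a bounded connected component of
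$\sing\T(f)$ contains a degenerate point if and only if $\mu$ is positive
somewhere on it}. In particular, an isolated singular point $q$ is degenerate
if and only if $\mu(q)>0$. No genericity of $A$ or $f$ is assumed. The
implication ``only if'' also holds for unbounded components. Lifting one
connected component at a time is an idea from the theory of non-proper
tropical intersections \cite{OR}.

One would like a combinatorial criterion valid at every singular point. We
give one for plane curves in Theorem~\ref{thm:plane}. In higher dimension we
have only an algebraic test at arbitrary points (Proposition~\ref{prop:test}),
and the last section explains why. For surfaces, the answer is not determined
by the Euler derivatives or by the oriented matroid of $A$. In general, any
tropical hypersurface defined over $\Q$ occurs as a slice of the degenerate
locus. We also show there that the simultaneous lifting of two singular
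points, considered in \cite[Example~2.10]{DT} and for $d=1$ in \cite{DHT},
encodes arbitrary polynomial systems.

\section{Degenerate singularities through Euler derivatives}

Let $\K$ be an algebraically closed valued field whose residue field $\k$ has
characteristic $0$. Tropicalizations do not change under field extension, so
we take the value group to be $\R$, and we fix a splitting $w\mapsto t^w$.
Tropical addition is the minimum. We assume that $A$ affinely spans $\R^d$.

Let $\Aff\subseteq\Q^A$ be the space of affine functions and $W=\Aff^\perp$
the space of affine relations, of dimension $m=|A|-d-1$. We extend scalars in
both without further mention. Put $v(q)=(p_i+\langle q,i\rangle)_{i\in A}$.

To $F=\sum a_ix^i$ and $b\in(\K^*)^d$ we associate $u=(a_ib^i)_{i\in A}$. The
pairs with $\Trop(F)=f$ and $\val b=q$ give exactly the vectors with
$\val u=v(q)$, and $b$ is a singular point of $\{F=0\}$ if and only if
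$u\in W$. Hence $q$ is singular if and only if $v(q)$ lies in the co-Bergman
fan $\B=\val(W\cap(\K^*)^A)$. For $u\in W$, the second Euler derivatives
\[
Q_u(L,L')=\frac{\partial^2F}{\partial L\,\partial L'}(b)
=\sum_{i\in A}u_iL(i)L'(i)
\]
define a bilinear form on $\Aff$ modulo constants. Its determinant $h(u)$ is
the Hessian determinant of $F$ at $b$ times $(b_1\cdots b_d)^2$. So $h$ is a
form of degree $d$ on $W$. It is identically zero exactly when $A$ is
\emph{defective} (see \cite{Fo}).

\begin{definition}
A singular point $q$ of $\T(f)$ is \emph{degenerate} if there is $u\in W$ with
$\val u=v(q)$ and $h(u)=0$.
\end{definition}

An affine basis $B\subseteq A$ is \emph{adapted} to $v\in\R^A$ if it minimizes
$\sum_{\beta\in B}v_\beta$. Let $L_\beta$, $\beta\in B$, be its barycentric
coordinates. Then $W$ is given by the equations
$u_\beta=-\sum_{i\notin B}L_\beta(i)u_i$, and exchanging $\beta$ for $i$ shows
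that
\begin{equation}\label{eq:exchange}
L_\beta(i)\ne0\ \Longrightarrow\ v_i\ge v_\beta .
\end{equation}
Let $W_v\subseteq\k^A$ be the $m$-dimensional space defined by
\[
u_\beta=\ell_\beta(u):=-\sum_{i\notin B,\ v_i=v_\beta}L_\beta(i)u_i
\qquad(\beta\in B),
\]
and let $Y_v=W_v\cap(\k^*)^A$. By \eqref{eq:exchange}, $W_v$ is the set of
residues $\bar u$ of $(t^{-v_i}u_i)_i$ for $u\in W$ with $\val u\ge v$.
Moreover, $\val u=v$ if and only if $\bar u\in Y_v$. Thus $v\in\B$ if and only
if no $\ell_\beta$ is zero, which recovers \eqref{eq:DT}.

Let $v\in\B$ and let $g\ne0$ be a polynomial on $W$ with rational
coefficients. Write it as a polynomial $g_B$ in the variables $u_i$,
$i\notin B$. Let $\varphi_g(v)$ be the least $v$-weight of its terms, and
$\ini_vg$ the sum of the terms of that weight, viewed as a function on $W_v$.
For $\val u\ge v$, the residue of $t^{-\varphi_g(v)}g(u)$ is $\ini_vg(\bar u)$.
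Therefore
\[
\varphi_g(v)=\min\{\val g(u):u\in W,\ \val u\ge v\},
\]
and neither $\varphi_g(v)$ nor $\ini_vg$ depends on $B$. The function
$\varphi_g$ is continuous and piecewise linear on $\B$. We set
$\varphi_0=\infty$. A \emph{monomial} on $W_v$ is a function $cu^a$ with
$c\neq0$ and $a\in\Z_{\ge0}^A$; all the coordinates are allowed here,
including those in $B$.

\begin{proposition}\label{prop:test}
Let $v\in\B$. Then $g$ has a zero $u\in W$ with $\val u=v$ if and only if
$\ini_vg$ is not a monomial. If $\ini_vg=cu^a$, then
$\val g(u)=\langle a,\val u\rangle$ whenever $\val u$ is near $v$, so that
$\varphi_g=\langle a,\cdot\rangle$ near $v$.

In particular, if $A$ is not defective, a singular point $q$ is degenerate if
and only if $\ini_{v(q)}h$ is not a monomial.
\end{proposition}

\begin{proof}
If $\ini_vg$ is not a monomial, it has a zero in $Y_v$. By
\cite[Proposition~3.1.5]{MS}, the coordinates of this zero outside $B$ lift to
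a zero of $g_B$. The corresponding $u\in W$ has residue in $Y_v$, so
$\val u=v$.

If $\ini_vg=cu^a$, then $c\in\Q$, and $g$ and $cu^a$ have the same initial
form. So $\varphi_{g-cu^a}(v)>\langle a,v\rangle$. This inequality persists
near $v$ by continuity, and the remaining claims follow.
\end{proof}

We write $D_\delta$ for the one-sided derivative in the direction $\delta$.

\begin{lemma}\label{lem:arc}
Let $v\in\B$, let $y$ be a point of $Y_v$ over $\k((\tau))$, and let
$\delta=\ord y\in\Z^A$. Then $v+\varepsilon\delta\in\B$ for small
$\varepsilon>0$, and $D_\delta\varphi_g(v)\le\ord\ini_vg(y)$.
\end{lemma}

\begin{proof}
Choose $B$ adapted to $v+\varepsilon\delta$ for all small $\varepsilon\ge0$.
For each $\beta\in B$ we have $y_\beta=\ell_\beta(y)$. So there is $i\notin B$
with $L_\beta(i)\ne0$, $v_i=v_\beta$ and $\delta_i\le\delta_\beta$. By
\eqref{eq:exchange} for $v+\varepsilon\delta$, we get $\delta_i=\delta_\beta$.
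Hence $v+\varepsilon\delta\in\B$. Finally, $D_\delta\varphi_g(v)$ is the least
$\delta$-weight of a term of $g_B$ of least $v$-weight, and this is at most
$\ord\ini_vg(y)$.
\end{proof}

\begin{lemma}\label{lem:ties}
Let $q$ be singular, $v=v(q)$, and $i\ne j$ in $A$. Some Euler derivative of
$f$ attains its minimum at $q$ exactly at $i$ and $j$ if and only if $u_i$ and
$u_j$ are proportional on $W_v$.
\end{lemma}

\begin{proof}
The part of least weight of $\sum L(i)u_i$ vanishes on $W_v$, which gives one
implication. Conversely, $W_v$ is defined by rational $v$-homogeneous
equations, and no coordinate vanishes identically on it. So a form
$u_i-\gamma u_j$ vanishing on $W_v$ is rational and homogeneous, and equals
$\sum_{v_\beta=v_i}\gamma_\beta(u_\beta-\ell_\beta)$ with $\gamma_\beta\in\Q$.
This is the part of least weight for $L=\sum\gamma_\beta L_\beta$, and a
multiple of $L$ is integral.
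\end{proof}

Thus being equal or tied is an equivalence relation on $A$. We call its
classes the \emph{tie classes} of $q$.

\section{The cuspidal index}

We assume in this section that $A$ is not defective.

For $S\subseteq A$, let $W(S)$ be the space of relations supported in $S$. The
set $S$ is \emph{cyclic} if it is the support of a relation, that is, if it is
empty or not a pyramid. A \emph{circuit} is a minimal nonempty cyclic set. The
\emph{components} of $S$ are the classes of the equivalence relation generated
by lying in a common circuit contained in $S$. Since $W(S)$ is the direct sum
of the spaces $W(C)$ of its components, affine functions can be prescribed
independently on the components. Set
\[
\rho(S)=\sum_{C}\dim C,\qquad \dim C=|C|-1-\dim W(C).
\]
Then $\rho(S)$ is the dimension of the span of the differences of points in a
common component, so $\rho$ is monotone. The indicator function of a component
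of $A$ is affine and lies in the radical of every $Q_u$. As $h\ne0$, the set
$A$ has a single component, and $\rho(A)=d$.

Given $v\in\R^A$, write $A_{\le w}=\{i:v_i\le w\}$, and similarly $A_{<w}$.

\begin{definition}
Let $q$ be a singular point and $v=v(q)$. For a tie class $T$, on which $v$
takes the value $w$, put $e_T=\rho(A_{\le w})-\rho(A_{\le w}\setminus T)$. The
\emph{cuspidal index} of $q$ is $\mu(q)=d-\sum_Te_T$.
\end{definition}

The index depends only on the matroid of $A$ and on the order of the terms of
$f$ at $q$. By Lemma~\ref{lem:ties}, it can be computed by linear algebra in
polynomial time. We relate it to $h$ through the function
\[
\Phi(v)=\sum_{w\in\R}w\,\big(\rho(A_{\le w})-\rho(A_{<w})\big).
\]
If $1_T$ is the indicator vector of a tie class of $q$, then
$D_{1_T}\Phi(v(q))=e_T$.

By \cite{AK}, $\B$ is a union of closed cones indexed by the maximal chains of
cyclic sets $\emptyset=S_0\subset S_1\subset\dots\subset S_m=A$. Here
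$\dim W(S_k)=k$, and the cone consists of the vectors that take a constant
value $w_k$ on $N_k=S_k\setminus S_{k-1}$, with $w_1\le\dots\le w_m$. On this
cone $\Phi=\sum d_kw_k$, where $d_k=\rho(S_k)-\rho(S_{k-1})$.

For each chain, choose relations $c_k\in W(S_k)\setminus W(S_{k-1})$ supported
on circuits. The support of $c_k$ contains $N_k$. Let $C_1,\dots,C_r$ be the
components of $S_{k-1}$ that it meets. Since $W(S_k)=W(S_{k-1})+\Q c_k$, the
components of $S_k$ are $N_k\cup C_1\cup\dots\cup C_r$ and the remaining
components of $S_{k-1}$. It follows that
\begin{equation}\label{eq:dk}
d_k=|N_k|+r-2 .
\end{equation}

We now move the hyperplane at infinity. For $s\in\Aff$ with no zero on $A$,
let $h_s(u)$ be the determinant, in some rational basis, of the form
\[
Q^s_u(L,L')=\sum_{i\in A}u_i\,\frac{L(i)L'(i)}{s(i)}\qquad\text{on }\Aff/\Q s.
\]
Thus $h_1=h$ up to a constant factor. The triangular argument in the next
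proof is similar to the one used for iterated circuits in \cite{Fo}.

\begin{proposition}\label{prop:Phi}
We have $\varphi_{h_s}\ge\Phi$ on $\B$. Equality holds on the cone of a chain
provided that, for all $k$,
\begin{equation}\label{eq:mass}
\sum_{i\in C}c_{k,i}\,s(i)\ne0
\end{equation}
for every component $C$ of $S_{k-1}$ that meets the support of $c_k$.
\end{proposition}

\begin{proof}
Let $v$ lie in the cone of the chain and write $u=\sum\lambda_kc_k$. Looking
at the coordinates in $N_m,N_{m-1},\dots$ in turn, we see that $\val u\ge v$
if and only if $\val\lambda_k\ge w_k$ for all $k$. So $\varphi_{h_s}(v)$ is
the least weight of a term of $h_s(\sum\lambda_kc_k)$, where $\lambda_k$ has
weight $w_k$.

Let $V_k$ be the space of those $L\in\Aff$ for which $L/s$ is constant on each
component of $S_k$. It has codimension $\rho(S_k)$, and
$\Aff=V_0\supseteq\dots\supseteq V_m=\Q s$. For $j\le k$, the restriction of
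$c_j$ to each component of $S_k$ is a relation, so $V_k$ lies in the radical
of $Q^s_{c_j}$. Choose a basis of $\Aff/\Q s$ whose $k$-th block consists of
$d_k$ elements of $V_{k-1}$ forming a basis modulo $V_k$. Then the $(k,l)$
block of $Q_u^s$ involves only the $\lambda_j$ with $j\ge\max(k,l)$. Hence
every term of the determinant has weight at least $\sum d_kw_k=\Phi(v)$.
Moreover, only the diagonal blocks contribute to the coefficient of
$\prod\lambda_k^{d_k}$. It remains to show that \eqref{eq:mass} makes
$Q^s_{c_k}$ nondegenerate on $V_{k-1}/V_k$.

Let $\mathcal J$ be the family consisting of $C_1,\dots,C_r$ and the
singletons of $N_k$. For $J\in\mathcal J$ put
$y_J=\sum_{i\in J}c_{k,i}s(i)$. These numbers are nonzero and add up to zero.
So the form $\sum y_J\xi_J\xi'_J$ on $\Q^{\mathcal J}$ is nondegenerate, the
vector $\mathbf1=(1,\dots,1)$ is isotropic, and the induced form on
$\mathbf1^\perp/\Q\mathbf1$ is nondegenerate. Send $L\in V_{k-1}$ to the
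vector $\xi$ of values of $L/s$ on the sets $J$. Then
$\sum y_J\xi_J=\sum c_{k,i}L(i)=0$, and $\xi$ is constant exactly when
$L\in V_k$. This gives an injection
$V_{k-1}/V_k\to\mathbf1^\perp/\Q\mathbf1$ that respects the two forms. It is
bijective by \eqref{eq:dk}.
\end{proof}

Call $s$ \emph{generic} if it has no zero on $A$ and
$\sum_{i\in J}c_is(i)\ne0$ whenever $c$ is a nonzero relation supported on a
circuit and $J$ is a nonempty proper subset of that circuit. These conditions
exclude finitely many hyperplanes of $\Aff$. We fix a generic $s$. Then
\begin{equation}\label{eq:generic}
\varphi_h\ \ge\ \Phi=\varphi_{h_s}\qquad\text{on }\B .
\end{equation}

\begin{lemma}\label{lem:index}
Let $q$ be singular and $v=v(q)$. Then $\mu(q)\ge0$, and the following are
equivalent:
\begin{itemize}
\item[i)] $\mu(q)=0$ and $\varphi_h(v)=\Phi(v)$;
\item[ii)] $q$ is not degenerate, and $\varphi_h=\Phi$ on a neighborhood of
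$v$ in $\B$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a coordinate $u_T$ in each tie class $T$. Let $g$ be $h_s$, or $h$ if
$\varphi_h(v)=\Phi(v)$. Take a line in $W_v$ that crosses $\{u_T=0\}$
transversally at a general point. By Lemma~\ref{lem:ties} it defines an arc of
order $1_T$. By Lemma~\ref{lem:arc} and \eqref{eq:generic}, the multiplicity
of $u_T$ as a factor of $\ini_vg$ is at least
$D_{1_T}\varphi_g(v)\ge D_{1_T}\Phi(v)=e_T$. So $\prod u_T^{e_T}$ divides
$\ini_vg$, which has degree $d$. In particular $\mu(q)\ge0$.

If i) holds, both $\ini_vh$ and $\ini_vh_s$ are constant multiples of
$\prod u_T^{e_T}$, and Proposition~\ref{prop:test} gives ii). If ii) holds,
then $\ini_vh=cu^a$ and $\Phi=\langle a,\cdot\rangle$ on $\B$ near $v$. Since
$v+\varepsilon1_T\in\B$, we get $\sum_Te_T=\sum_T\langle a,1_T\rangle=d$.
\end{proof}

The inequality in \eqref{eq:generic} can be strict, and we have to control
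where this happens. Call a chain \emph{regular} if
$\sum_{i\in N_k}c_{k,i}\ne0$ for all $k\ge2$; compare the non-defective weight
classes of \cite{MMS}. A point of $\B$ is \emph{regular} if it lies in the
cone of a regular chain.

\begin{lemma}\label{lem:regular}
We have $\varphi_h=\Phi$ at regular points. The linear span of the cone of a
chain has an image in $\R^A/\Aff$ of dimension at most $m-1$, and at most
$m-2$ if the chain is not regular.
\end{lemma}

\begin{proof}
In a regular chain, $\sum_{i\in S_{k-1}}c_{k,i}\ne0$ for $k\ge2$. As $S_1$ is
a circuit, induction shows that each $S_k$ with $k\ge1$ has a single
component. So \eqref{eq:mass} holds for the constant function $1$.

The dimension of the image is the rank of the $m\times m$ matrix with entries
$\sum_{i\in N_l}c_{k,i}$. This matrix is lower triangular and has zero row
sums, so its rank is at most $m-1$. If the $k$-th diagonal entry vanishes for
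some $k\ge2$, the first $k$ rows lie in a space of dimension $k-2$.
\end{proof}

Let $\pi$ be the monomial map $u\mapsto(u^c)_c$, where $c$ runs over a basis
of $W\cap\Z^A$. Its restriction to $W$ is the Horn--Kapranov map, and its
tropicalization is the projection $\R^A\to\R^A/\Aff$. We also fix a point
$o\in A$.

\begin{lemma}\label{lem:exists}
Every connected component $\Gamma$ of $\sing\T(f)$ contains a point $q$ such
that $v(q)$ is regular.
\end{lemma}

\begin{proof}
We may assume $m\ge2$. Let $X=\{u\in W\cap(\K^*)^A:u_o=1\}$, which has
dimension $m-1$. Choose $u\in X$ with $h(u)\neq0$ and
$\val u\in v(\Gamma)+\R\mathbf1$. A tangent vector at $u$ killed by $d\pi$ has
the form $(u_iL(i))_i$ with $L$ affine. It lies in $W$ only if $L$ is in the
radical of $Q_u$, that is, only if $L$ is constant. So $\pi|_X$ is an
immersion at $u$.

Take $m-1$ general elements of $W\cap\Z^A$. They define a monomial map
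$\pi':X\to(\K^*)^{m-1}$ that is \'etale at $u$. Its tropicalization
$\varpi:\R^A/\Aff\to\R^{m-1}$ is injective on the image of the span of each
cone. By Lemma~\ref{lem:regular} we can choose $\theta\in\Z^{m-1}$ outside the
images under $\varpi$ of the spans of the nonregular cones.

The set $\{(u',\zeta)\in X\times\K^*:\pi'(u')=\zeta^\theta\pi'(u)\}$ contains
a closed irreducible curve through $(u,1)$ on which $\zeta$ is not constant.
The tropicalization of this curve is a connected graph \cite{EKL}. It lies in
\[
\{(v',z)\in\B\times\R:\varpi(v')=\varpi(p)+z\theta\},
\]
and $z$ is not identically zero on it. Follow a path in the graph from
$(\val u,0)$ to the beginning of the first segment along which $z$ varies.
Along this path the class of $v'$ modulo $\Aff$ stays in a finite set, so it
is constant. Thus the path ends at a point with $v'\in v(q)+\R\mathbf1$ for
some $q\in\Gamma$. The next segment starts inside a cone whose span has
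$\theta$ in its image. This cone is regular and contains $v(q)$.
\end{proof}

The next lemma is a maximum principle, and it is where boundedness enters.

\begin{lemma}\label{lem:max}
Let $\Omega$ be a compact and relatively open subset of $\sing\T(f)$ without
degenerate points. Then $\varphi_h(v(q))=\Phi(v(q))$ for all $q\in\Omega$.
\end{lemma}

\begin{proof}
The function $\chi(q)=(\varphi_h-\Phi)(v(q))$ is continuous, piecewise linear
and nonnegative. Suppose that its maximum on $\Omega$ is positive. Among the
points where it is attained, choose $q$ of largest Euclidean norm, and put
$v=v(q)$. By Lemma~\ref{lem:regular}, $v$ is not regular. The tropicalization
of $Y_v$ is the star of $v$ in $\B$. Tropicalization preserves dimension and
commutes with monomial maps \cite[Chapter~3]{MS}, so the same lemma gives
$\dim\pi(Y_v)\le m-2$.

Choose $y\in Y_v$ with $\ini_vh_s(y)\ne0$. The fiber of $\pi|_{Y_v}$ has
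dimension at least $2$ at $y$. So it contains a closed irreducible curve
through $y$ on which $u_o$ is constant. Let $P_1,\dots,P_r$ be the points at
infinity of the normalization of this curve, and let
$\delta_j=\ord_{P_j}u\in\Z^A$. The coordinates $u_i$ are units on the curve
and are not all constant. Hence the $\delta_j$ add up to zero and are not all
zero. Since $\pi$ and $u_o$ are constant, $\delta_j$ is an affine function
vanishing at $o$, say $\delta_j(i)=\langle\eta_j,i-o\rangle$. So
$v(q+\varepsilon\eta_j)$ and $v+\varepsilon\delta_j$ differ by a constant
vector, which affects neither membership in $\B$ nor $\varphi_h-\Phi$. By
Lemma~\ref{lem:arc}, $q+\varepsilon\eta_j\in\Omega$ for small $\varepsilon>0$.

As $q$ is not degenerate, $\varphi_h$ is linear near $v$, and
$\sum_jD_{\delta_j}\varphi_h(v)=0$. On the other hand, $\ini_vh_s$ is a
nonzero regular function on the curve, so Lemma~\ref{lem:arc} gives
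\[
\sum_jD_{\delta_j}\Phi(v)\le\sum_j\ord_{P_j}\ini_vh_s\le0 .
\]
Thus $\sum_jD_{\eta_j}\chi(q)\ge0$. Each summand is at most $0$ because $q$ is
a maximum, so all of them vanish. Therefore $\chi$ is also maximal at every
$q+\varepsilon\eta_j$. But the $\eta_j$ add up to zero and are not all zero,
so one of these points has larger norm than $q$. This is a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $f$ be a tropical polynomial with non-defective support $A\subset\Z^d$,
and let $\Gamma$ be a connected component of $\sing\T(f)$.
\begin{itemize}
\item[i)] If $\mu=0$ on $\Gamma$, then every singular point with valuation in
$\Gamma$, of every lift of $f$, is an ordinary node.
\item[ii)] If $\Gamma$ is bounded and $\mu(q)>0$ for some $q\in\Gamma$, then
$\Gamma$ contains a degenerate point.
\end{itemize}
In particular, an isolated singular point $q$ is degenerate if and only if
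$\mu(q)>0$. The same equivalence holds at all singular points if no relation
supported on a circuit of $A$ has a vanishing nonempty proper subsum of
coefficients.
\end{theorem}

\begin{proof}
i) The set of $q\in\Gamma$ with $\varphi_h(v(q))=\Phi(v(q))$ is closed. It is
nonempty by Lemmas~\ref{lem:exists} and~\ref{lem:regular}. By
Lemma~\ref{lem:index} it is open in $\Gamma$ and has no degenerate point. So
it is all of $\Gamma$, and the claim follows.

ii) Assume that $\Gamma$ is bounded and has no degenerate point. Take a
compact neighborhood $U$ of $\Gamma$ in $\R^d$ that meets no other component.
The fan $\B$ is closed, and by Proposition~\ref{prop:test} so is the set
$\mathcal D\subseteq\B$ of valuations of zeros of $h$. The compact sets
$v(\partial U)$ and $v(U)$ are disjoint from $\B$ and from $\mathcal D$,
respectively. This remains true for any $f'$ with coefficients $p'$ near $p$.
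So Lemma~\ref{lem:max} applies to $f'$ and $\Omega=U\cap\sing\T(f')$.

Let $q\in\Gamma$ and let $v'\in\B$ be near $v(q)$. Taking $p'=p+v'-v(q)$, we
obtain $\varphi_h(v')=\Phi(v')$. By Lemma~\ref{lem:index}, $\mu(q)=0$.

The hypothesis of the last statement says that the constant function $1$ is
generic. Then $\varphi_h=\Phi$ on all of $\B$, and Lemma~\ref{lem:index} gives
the equivalence.
\end{proof}

\begin{example}
The polynomial of \cite[Example~2.10]{DT} has coefficient $0$ at the five
points $(0,0),(1,0),(2,0),(1,1),(2,2)$ and coefficient $6$ at $(0,2)$. Its
singular points are $(0,0)$ and $(2,-2)$. At the first, the tie classes
$\{(1,0),(2,0)\}$ and $\{(1,1),(2,2)\}$ have $e_T=1$. At the second, so do
$\{(0,0),(1,1),(2,2)\}$ and $\{(1,0),(0,2)\}$. Thus $\mu=0$ at both points,
and no lift has a singularity in the torus other than a node.
\end{example}

\begin{example}
Let $f$ have coefficient $0$ on $\sigma=\{(0,0),(1,0),(2,0)\}$ and coefficient
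$1$ at $(0,-1),(0,1),(0,2)$. The origin is an isolated singular point, in the
interior of the edge dual to $\sigma$. Its tie classes are $\sigma$, with
$e_T=1$, and three singletons, with $e_T=0$. So $\mu=1$. Indeed, the lift
$(x-1)^2+t(y-1)^3/y$ has a cusp at $(1,1)$.
\end{example}

\section{Degenerate points of tropical curves}

For $d=2$ we can treat every singular point $q$, isolated or not. Let $v=v(q)$
and let $\sigma\subseteq A$ be the set where $w_1=f(q)$ is attained. It is
cyclic. When $\dim\sigma=1$, choose affine coordinates $(x,y)$ on the plane of
exponents with $y=0$ on $\sigma$. Put $w_2=\frac{\partial f}{\partial y}(q)$.
Let $w_3$ be the least $w$ such that $y$ takes two distinct nonzero values on
$A_{\le w}$, or $\infty$ if there is none. For $j=2,3$ put
$\sigma_j=A_{\le w_j}\setminus\{y=0\}$.

\begin{theorem}\label{thm:plane}
Let $q$ be a singular point of a tropical plane curve.
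\begin{itemize}
\item[i)] Suppose $\dim\sigma=2$. Then $q$ is degenerate except in exactly the
following cases: $\sigma$ has four points; $\sigma$ consists of two collinear
triples with a common point; $\sigma$ lies on two parallel lines, one of which
contains exactly two of its points.
\item[ii)] Suppose $\dim\sigma=1$. If $w_1+w_3=2w_2$, then $q$ is degenerate.
If $w_1+w_3>2w_2$, then $q$ is degenerate if and only if $|\sigma_2|\ge3$. If
$w_1+w_3<2w_2$, then $q$ is not degenerate if and only if $|\sigma|=3$ and $y$
takes the same value at all points of $\sigma_3$ but one.
\end{itemize}
\end{theorem}

\begin{proof}
A two-dimensional cyclic set $S$ contains four points with no three collinear.
On the relation of such a circuit, $Q_u$ is nondegenerate, by the last
paragraph of the proof of Proposition~\ref{prop:Phi}. So $h\ne0$ on $W(S)$. In
particular, $A$ is not defective.

i) Here $W_v=W(\sigma)\times\k^{A\setminus\sigma}$, and $\ini_vh$ is the
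restriction of $h$ to $W(\sigma)$. It is a monomial if $|\sigma|=4$. Let
$|\sigma|\ge5$. If it is a monomial, it vanishes on a hyperplane $W(S)$ of
$W(\sigma)$ with $S\ne\emptyset$ cyclic. Then $S$ is collinear. Counting
dimensions, $\sigma\setminus S$ has two points, and both are off the line
because $\sigma$ is cyclic. So it suffices to examine sets $\sigma$ of this
form. Take coordinates with $y=0$ on $S$.

If the two points span a parallel line, we may take them to be $(0,1)$ and
$(1,1)$. Then $Q_u(y,y)=0$ and $h=-u_{(1,1)}^2$. Otherwise, we may assume that
$x=0$ at both. Then $Q_u(x,y)=0$, and $Q_u(y,y)$ is a multiple of a
coordinate. The form $Q_u(x,x)$ is a multiple of a coordinate if and only if
$x^2-L$ is nonzero at exactly one point of $\sigma$, for some affine $L$. As
$x^2-L$ has at most two zeros on $S$, this forces $|S|=3$ and $L\in\Q x$. So
it happens exactly when $|S|=3$ and $S$ contains the origin.

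ii) For a function $\psi:A\to\Q$, consider $g=\sum\psi(i)u_i$ on $W$. Then
$g_B=\sum(\psi-L)(i)u_i$, where $L\in\Aff$ agrees with $\psi$ on $B$. Hence
\[
\varphi_g(v)=\max_{L\in\Aff}\ \min\{v_i:\psi(i)\ne L(i)\}.
\]
If the inner minimum is attained only once for some $L$, then this $L$ is
optimal and $\ini_vg$ is a monomial. Conversely, if $\ini_vg=cu_j$, the
formula applied to $g-cu_j$ produces such an $L$.

For $\psi=x^2$ we get weight $w_1$, and a monomial exactly when $|\sigma|=3$.
For $\psi=y^2$ and $\psi=xy$ the weight is at least $w_2>w_1$, so an optimal
$L$ is a multiple of $y$. Thus $y^2$ gives weight $w_3$, and a monomial
exactly when $w_3<\infty$ and $y$ is constant on $\sigma_3$ minus one point.
If $w_3>w_2$, then $\sigma_2$ consists of at least two points with the same
value of $y$. In that case $xy$ gives weight $w_2$, and a monomial exactly
when $|\sigma_2|=2$.

Now compare the two terms of $h=Q_u(x,x)Q_u(y,y)-Q_u(x,y)^2$, noting that
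$w_1+w_3\ge2w_2$ implies $w_3>w_2$. This settles the two strict inequalities.
If $w_1+w_3=2w_2$, the three initial linear forms have distinct weights, so
they are independent. Then $\ini_vh$ is an irreducible quadric.
\end{proof}

\begin{example}\label{ex:segment}
Let $f$ have coefficient $0$ at $(0,0),(1,0),(2,0),(0,1),(1,1)$ and
coefficient $6$ at $(0,-1)$. The singular locus is the segment from $(0,0)$ to
$(0,3)$. We have $\mu=1$ at its ends and $\mu=0$ in its interior. Here
$h=4u_{(2,0)}u_{(0,-1)}-u_{(1,1)}^2$, and the only degenerate point is
$(0,2)$. So the degenerate point in Theorem~\ref{thm:main}~ii) need not be one
where $\mu>0$.

If we delete the exponent $(0,-1)$, the singular locus becomes a ray. We still
have $\mu=1$ at the origin, but now $h=-u_{(1,1)}^2$ and no point is
degenerate. So boundedness is needed in Theorem~\ref{thm:main}~ii).
\end{example}

The next example shows that, even at isolated points, the combinatorics does
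not determine which degenerate singularities occur.

\begin{example}
Let $A$ be the vertex set of a convex lattice pentagon and let $p=0$. The
origin is the only singular point, and $\mu=1$. If
$A=\{(a,a^2):0\le a\le4\}$, the vector $u=(1,-4,6,-4,1)$ annihilates
$1,x,y,x^2,xy,x^3$ but not $y^2$. It gives a double point which is neither a
node nor an ordinary cusp.

Suppose instead that $A$ lies on no parabola. Let $u\in W$ be nonzero and let
$L$ be a nonconstant element of the radical of $Q_u$. As $u$ annihilates the
five-dimensional space of polynomials $\Aff+L\cdot\Aff$, this space contains
the conic through $A$. After adding a constant to $L$, the conic has an
equation $LL'=1$. So $u$ annihilates $L^{-1},1,L,L^2$. By Vandermonde's
determinant, it annihilates neither $L^{-2}$ nor $L^3$. Hence the singularity
is an ordinary cusp.
\end{example}

\section{Limits of combinatorial criteria}

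We use a variant of the Lawrence construction. Let $A_0\subset\Z^r$ be finite
and full-dimensional, and let $\alpha=(\alpha_1,\dots,\alpha_N):A_0\to\Z^N$ be
any map. For $G=\sum_{a\in A_0}g_ay^a$ write $\alpha_j(G)=\sum\alpha_j(a)g_a$
and $G_b(y)=G(by)$. Let $f_\alpha$ be the tropical polynomial with all
coefficients $0$ and support
\[
\{(a,\alpha(a),0):a\in A_0\}\cup
\{(0,0,\mathbf e_j),(0,\mathbf e_j,\mathbf e_j):1\le j\le N\}
\subset\Z^{r+2N}.
\]
After rescaling variables by elements of valuation $0$, the lifts of
$f_\alpha$ are
\[
F(y,x,z)=\sum_{a\in A_0}g_ay^ax^{\alpha(a)}+\sum_{j=1}^Nz_j(x_j-1),
\qquad\val g_a=0 .
\]

\begin{lemma}\label{lem:lawrence}
The singular points of $\{F=0\}$ in the torus are the points $(b,\mathbf1,z)$,
where $b$ is a singular point of $\{G=0\}$ and $z_j=-\alpha_j(G_b)\ne0$ for
all $j$. The Hessian determinants of $F$ and $G$ at these points agree up to
sign.
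\end{lemma}

\begin{proof}
The $z$-derivatives give $x=\mathbf1$, the $x$-derivatives determine $z$, and
the other equations are those of $G$. In the Hessian matrix, the $zz$ and $yz$
blocks vanish and the $xz$ block is the identity.
\end{proof}

\begin{example}
Take $A_0=\{0,1,2,4\}$ and $N=1$, with $\alpha=(0,1,4,16)$ or
$\alpha=(0,1,4,17)$. The two supports in $\Z^3$ have the same oriented
matroid, so their Euler derivatives correspond. In neither of them are two of
the lines joining the points parallel. The origin is singular in both cases.
If $G$ has a triple root $b$, then $G_b$ is a multiple of $y^4-6y^2+8y-3$, on
which $\alpha$ takes the values $0$ and $1$, respectively. So the origin is
degenerate in the second case and not in the first.
\end{example}

\begin{theorem}
Let $P\in\Q[X_1,\dots,X_l]$ be nonzero and let $U\subset\R^l$ be bounded.
There are a tropical polynomial $f$ and an affine embedding
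$\iota:\R^l\to\R^d$ with the following properties. The set $\iota(U)$ consists
of singular points in the relative interior of one cell of $\T(f)$. For
$w\in U$, the point $\iota(w)$ is degenerate if and only if
$w\in\T(\Trop P)$.
\end{theorem}

\begin{proof}
By \cite{Va}, $P$ is the determinant of a matrix $M$ of affine forms over
$\Q$. Add diagonal blocks
$\left(\begin{smallmatrix}1&X_j\\0&1\end{smallmatrix}\right)$ to $M$, and then
pass to $\left(\begin{smallmatrix}0&M\\M^{\top}&0\end{smallmatrix}\right)$. We
obtain linearly independent symmetric $r\times r$ matrices $M_j$ with
$\det(X_1M_1+\dots+X_lM_l+M_{l+1})=\pm P^2$. Complete them to a basis
$M_1,\dots,M_N$ of the rational symmetric matrices, with dual coordinates
$X_1,\dots,X_N$. Let $A_0$ be the set of exponents of the monomials of degree
at most $3$ in $r$ variables. Put $\alpha_j(a)=\kappa X_j(aa^{\top})$, where
the positive integer $\kappa$ clears denominators, and let $f=f_\alpha$.

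If $G$ is singular at $\mathbf1$ with Hessian matrix $H$, then
$\alpha_j(G)=\kappa X_j(H)$. Every symmetric $H$ with entries of positive
valuation comes from a $G$ whose coefficients have valuation $0$, namely
\[
G=(y_1+\dots+y_r-r)^3+\tfrac12(y-\mathbf1)^{\top}H(y-\mathbf1).
\]
The points $(0,0,\omega)$ with $\omega\in\R^N_{>0}$ lie in the relative
interior of one cell. By Lemma~\ref{lem:lawrence} they are singular, and such
a point is degenerate if and only if $\omega$ lies in the tropical
hypersurface of $\det\sum X_jM_j$. Define $\iota(w)$ by
$\omega=(C+w_1,\dots,C+w_l,C,C',\dots,C')$ with $C'\gg C\gg0$. For $w\in U$,
the terms involving some $X_j$ with $j>l+1$ never attain the minimum. The
other terms form a homogenization of $\pm P^2$.
\end{proof}

The same construction shows what happens if one tries to extend \eqref{eq:DT}
to two points.

\begin{theorem}
Given $P_1,\dots,P_l\in\Z[\xi_1,\dots,\xi_n]$, one can construct a tropical
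polynomial $f$ and singular points $q_1\ne q_2$ of $\T(f)$ with the following
property. Some lift of $f$ has singular points of both valuations $q_1$ and
$q_2$ if and only if the $P_j$ have a common zero in $(\k^*)^n$.
\end{theorem}

\begin{proof}
Add a variable $\xi_0$ and put $P_0=\xi_0-1$. Discard the zero polynomials,
replace any monomial $P_j$ by $\xi_0-2$, and append
$(1+\xi_1+\dots+\xi_n)P_0$ to the list. None of this affects solvability in
the torus. In the variables $y=(\xi,\eta,\zeta)$, set
\[
E=P_0^2+\sum_{j\ge1}\eta_jP_j^2,\qquad G_0=(1-\zeta)^3E,\qquad
G_1=(1-\zeta)^2E .
\]
The singular points of $\{E=0\}$ in the torus are those where all the $P_j$
vanish. Let $A_0$ be the support of $G_0$, which is full-dimensional. Choose a
basis $\alpha_1,\dots,\alpha_N$, with integer coefficients, of the linear
forms on $\Q^{A_0}$ that vanish at $G_0$. We can arrange that no $\alpha_j$
vanishes at $G_1$ or at $P_0^2$. Let $f=f_\alpha$, $q_1=(0,0,\mathbf1)$ and
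$q_2=((0,0,1),0,0)$. We apply Lemma~\ref{lem:lawrence} throughout.

The polynomial $G_0+tG_1$ and the point $b=\mathbf1$ show that $q_1$ is
singular. The support of each $P_j^2$ is cyclic, hence so is that of $E$. Let
$E'$ be a general rational polynomial with this support that is singular at
$\mathbf1$. Since $\alpha_j(P_0^2)\ne0$, we have $\alpha_j(E')\ne0$. So
$(1+\zeta+\zeta^2+\zeta^3)E'$ and $b=(\mathbf1,\mathbf1,t)$ show that $q_2$ is
singular.

Suppose that one lift is singular over both points. After rescaling $y$, the
singular point of $G$ corresponding to $q_1$ is $\mathbf1$. Then
$\val\alpha_j(G)=1$ for all $j$, so the reduction of $G$ to $\k$ is a nonzero
multiple of $G_0$. At the second singular point, $\zeta$ reduces to $0$.
Reducing the equations of this point, we find a singular point of $\{E=0\}$ in
the torus over $\k$. So the system is solvable.

Conversely, a solvable system has a solution $\xi$ in nonzero algebraic
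numbers. Then $G=G_0+tG_1$ is singular at $\mathbf1$ and at $b=(\xi,\eta,t)$,
for any $\eta$ with nonzero rational coordinates. The residue of
$\alpha_j(G_b)$ is an affine function of $\eta$ with constant term
$\alpha_j(P_0^2)\ne0$. For general $\eta$ all these residues are nonzero, and
we obtain a lift that is singular over $q_1$ and $q_2$.
\end{proof}

\end{document}
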